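\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\en}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}

\title{The Mackey--Higson bijection from the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afgoustidis constructed a bijection between the tempered dual of a real reductive group $G$ and the unitary dual of its Cartan motion group $G_0$. The known proofs quote Harish-Chandra's irreducibility theorem for induced representations, together with a criterion for their equivalence. We replace both by one computation with the Casimir operator. It shows that an operator which intertwines the relevant representations of $G$ also intertwines natural actions of $G_0$ on the same Hilbert spaces. Mackey's elementary argument for $G_0$ then applies to $G$.
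\end{abstract}

\section{Introduction}

\subsection{Mackey's analogy}

Let $G$ be a real reductive group, with maximal compact subgroup $K$ and Cartan decomposition $\g=\ka\oplus\pe$. The irreducible unitary representations of the motion group $G_0=K\ltimes\pe$ are labelled by the $K$-orbits of pairs $(\chi,\mu)$, where $\chi\in\pe^\star$ and $\mu$ is an irreducible representation of the stabilizer $K_\chi$ \cite{Mackey49}. In 1975 Mackey proposed that most representations of $G$ should admit the same labels \cite{Mackey75}. Higson found an exact correspondence with the tempered dual for complex groups \cite{Higson}, and Afgoustidis found one for all real groups \cite{Afg}. It attaches to $(\chi,\mu)$ the representation
\[
\mathbf M(\chi,\mu)=\Ind_{P_\chi}^G\bigl(\mathbf V_{L_\chi}(\mu)\otimes e^{i\chi}\bigr).
\]
Here $P_\chi$ is a parabolic subgroup whose Levi factor $L_\chi$ is the centralizer of $\chi$, and $\mathbf V_{L_\chi}(\mu)$ is the representation of $L_\chi$ that Vogan's theory of lowest $K$-types attaches to $\mu$. The theorem is that these representations are irreducible, that they are equivalent only when their labels are conjugate, and that they exhaust the tempered dual. For recent refinements, see \cite{CHR,AC,GE}.

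\subsection{The existing proofs}

The proof in \cite{Afg} draws each of the three assertions from a substantial theorem. Irreducibility is an unpublished result of Harish-Chandra. Kolk and Varadarajan proved it by studying vector-valued distributions along Bruhat cells \cite[Theorem 4.11]{KV}, and it also follows from the work of Speh and Vogan \cite{SV}. The equivalence criterion is likewise taken from \cite{KV}. Exhaustion is deduced from the Knapp--Zuckerman classification \cite{KZ}.

The shortest route I know of is sketched by Bradd, Higson and Yuncken \cite[Appendix A.2]{BHY}. For exhaustion it needs only the fact that an irreducible tempered representation embeds in one induced from the discrete series, but it still takes the irreducibility theorem as an input. One may also quote the reduction of the unitary dual to real infinitesimal character (\cite[Theorem 16.10]{Knapp}, \cite[Corollary 3.5]{Vogan00}), which contains all three assertions. Renard \cite{Renard} has obtained related irreducibility results from Kazhdan--Lusztig--Vogan theory.

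For $G_0$ none of this is needed. The subgroup $\pe$ acts by multiplication by functions that separate the points of $K/K_\chi$, so an intertwining operator has to act fibre by fibre.

\subsection{Contents of this paper}

We show that the same reasoning works for $G$. Realize $G$ as a group of $d\times d$ matrices and $\chi$ as a symmetric matrix $H_\chi$. The eigenspaces of $H_\chi$ define a flag in $\C^d$, and hence a filtration of $\C^d\otimes\mathbf M(\chi,\mu)$. On the layer that corresponds to the eigenvalue $t$, the spectrum of the Casimir operator has imaginary part $2t$. So intertwining operators respect the filtration, and so do their adjoints. They therefore commute with multiplication by the matrix $kH_\chi k^{-1}$, whose entries are exactly the functions through which $\pe$ acts for $G_0$.

This proves irreducibility and the equivalence criterion together (\S\S\ref{sec:casimir}--\ref{sec:intertwiners}). It uses no Bruhat decomposition, distributions, intertwining integrals or $R$-groups. Exhaustion then takes a few lines (\S\ref{sec:proof}). In \S\ref{sec:inverse} we note that the argument also describes the inverse of the bijection.

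The results we quote are stated in \S\ref{sec:background}. One of them is Vogan's theorem, which is needed to define $\mathbf M(\chi,\mu)$. We do not reprove it, and we use it only to name the inducing representations. We do not revisit the complements in \cite[\S\S4--5]{Afg}.

Several ingredients are old. Tensoring with a finite-dimensional representation and separating the layers by the centre of the enveloping algebra is the mechanism of the translation principle \cite{Zuckerman}; see also \cite{SV,BB,VW}. Lemma \ref{kostant} is a case of a theorem of Kostant \cite{Kostant}. The second step of Proposition \ref{hom} is the usual argument from Mackey's theory of imprimitivity, and the exhaustion argument follows \cite{Afg,BHY}. What is new, to my knowledge, is the use of the Casimir operator and of unitarity to recover the system of imprimitivity from the representation of $G$ alone.

\section{The motion group and its representations}

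\subsection{Notation}\label{sec:notation}

As in \cite{Afg}, $G$ is the group of real points of a connected reductive algebraic group over $\R$, and $K$ is a maximal compact subgroup. By \cite{Mostow} we may assume that $G$ is an algebraic subgroup of $\mathrm{GL}(d,\R)$, stable under transposition, with $K=G\cap \mathrm O(d)$. Then $\pe$ is the space of symmetric matrices in $\g$. Put $B(X,Y)=\tr(XY)$, and give $F=\C^d$ its usual inner product.

For $\chi\in\pe^\star$, define $H_\chi\in\pe$ by $\langle\chi,\cdot\rangle=B(H_\chi,\cdot)$. We write $k\chi$ for the coadjoint action of $k\in K$, so that $H_{k\chi}=kH_\chi k^{-1}$. Let $K_\chi$ and $L_\chi$ be the centralizers of $H_\chi$ in $K$ and $G$. Then $L_\chi$ is in the same class of groups as $G$, with maximal compact subgroup $K_\chi$. Let $\en_\chi$ be the sum of the eigenspaces of $\mathrm{ad}\,H_\chi$ on $\g$ with \emph{positive} eigenvalue, and let $N_\chi=\exp\en_\chi$. Then $P_\chi=L_\chi N_\chi$ is a parabolic subgroup, with $G=KP_\chi$ and $K\cap P_\chi=K_\chi$. Every parabolic subgroup arises in this way. The formula $k\exp X\mapsto e^{i\langle\chi,X\rangle}$, for $k\in K_\chi$ and $X\in\el_\chi\cap\pe$, defines a unitary character $e^{i\chi}$ of $L_\chi$.

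\subsection{Mackey parameters}

A \emph{Mackey parameter} is a pair $(\chi,\mu)$ with $\chi\in\pe^\star$ and $\mu\in\widehat{K_\chi}$. The group $K$ acts on these pairs by conjugation. Two of them are \emph{equivalent} if they lie in one orbit, and $\mathcal D$ denotes the set of orbits.

For a unitary representation $\eta$ of $K_\chi$, set $\mathbf M_0(\chi,\eta)=\Ind_{K_\chi\ltimes\pe}^{G_0}(\eta\otimes e^{i\chi})$. This representation acts on the space of $\Ind_{K_\chi}^K\eta$. The group $K$ acts by left translation, and $v\in\pe$ acts by multiplication by $k\mapsto e^{i\langle k\chi,v\rangle}$. Mackey's theorem \cite{Mackey49} says that $(\chi,\mu)\mapsto\mathbf M_0(\chi,\mu)$ induces a bijection $\mathcal D\to\widehat{G_0}$.

\section{The bijection with the tempered dual}

\subsection{Real infinitesimal character and background results}\label{sec:background}

Let $\h$ be a Cartan subalgebra of $\g$ that is stable under transposition, and put $\h_\R=i(\h\cap\ka)\oplus(\h\cap\pe)$. This space consists of Hermitian matrices, so $B$ is positive definite on it and the weights of $F$ are real on it. An infinitesimal character is \emph{real} if its Harish-Chandra parameter $\lambda\in\h_\C^\star$ is real on $\h_\R$. The condition does not depend on $\h$.

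We use three standard facts, for $G$ and for its Levi subgroups.
\begin{enumerate}[(F1)]
\item Unitary parabolic induction can be performed in stages. It preserves temperedness, finite length and the parameter $\lambda$ of the infinitesimal character. For $\tau$ irreducible and unitary, the class of $\Ind_{LN}^G\tau$ does not depend on the choice of $N$, since the formula for its character does not involve $N$. See \cite[Chapter VII, Proposition 8.22, \S X.3]{Knapp} and \cite[\S4.1]{Vogan81}.
\item If $Q=M_QA_QN_Q$ is a parabolic subgroup, every discrete series representation of $M_Q$ has real infinitesimal character \cite{HC}.
\item Every irreducible tempered representation embeds in some $\Ind_Q^G(\omega\otimes e^{i\nu})$, where $\omega$ is in the discrete series of $M_Q$ and $\nu\in\mathfrak a_Q^\star$ (Harish-Chandra, Langlands, Trombi; see \cite[Proposition 5.2.5]{Wallach} or \cite[Theorem 8.53]{Knapp}).
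\end{enumerate}

Following \cite{Afg}, let $\widehat G^{\mathrm{RIC}}$ be the set of classes of irreducible summands of the representations $\Ind_Q^G(\omega\otimes1)$, with $Q$ and $\omega$ as in (F3). By (F1) and (F2), its members are tempered and have real infinitesimal character.

The norm of a $K$-type with highest weight $\tilde\mu$ is $\|\tilde\mu+2\rho_c\|$, where $2\rho_c$ is the sum of the positive roots of $\ka_\C$. The \emph{lowest $K$-types} of a representation are those of least norm that occur in it.

\begin{theorem}[Vogan \cite{Vogan81}, {\cite[Theorem 1.2]{Vogan07}}]\label{vogan}
Each member of $\widehat G^{\mathrm{RIC}}$ has exactly one lowest $K$-type, and the resulting map $\widehat G^{\mathrm{RIC}}\to\widehat K$ is bijective.
\end{theorem}

We write $\mu\mapsto\mathbf V_G(\mu)$ for the inverse map.

\subsection{Construction and statement}

For an irreducible unitary representation $\sigma$ of $L_\chi$, and for a Mackey parameter $(\chi,\mu)$, set
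\[
I(\chi,\sigma)=\Ind_{P_\chi}^G(\sigma\otimes e^{i\chi}),\qquad
\mathbf M(\chi,\mu)=I\bigl(\chi,\mathbf V_{L_\chi}(\mu)\bigr).
\]
In \cite{Afg} any parabolic subgroup with Levi factor $L_\chi$ is allowed. By (F1) all choices give the same class, and we keep the one made in \S\ref{sec:notation}.

\begin{theorem}[Afgoustidis {\cite[Theorem 3.5]{Afg}}]\label{main}\leavevmode
\begin{enumerate}[(a)]
\item Each $\mathbf M(\chi,\mu)$ is irreducible and tempered.
\item $\mathbf M(\chi,\mu)\simeq\mathbf M(\chi',\mu')$ exactly when $(\chi,\mu)$ and $(\chi',\mu')$ are equivalent.
\item Every irreducible tempered representation of $G$ is equivalent to some $\mathbf M(\chi,\mu)$. Thus $\mathbf M$ induces a bijection $\mathcal D\to\widehat G^{\mathrm{temp}}$.
\end{enumerate}
\end{theorem}

The Mackey--Higson bijection $\widehat{G_0}\to\widehat G^{\mathrm{temp}}$ is then $\mathbf M_0(\chi,\mu)\mapsto\mathbf M(\chi,\mu)$.

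\subsection{The Casimir operator}\label{sec:casimir}

Fix $\chi$, and drop the subscript from $L_\chi$, $N_\chi$ and $P_\chi$. Fix also an irreducible unitary representation $(\sigma,\Hi_\sigma)$ of $L$ with real infinitesimal character. Let $\Omega$ and $\Omega_L$ be the Casimir elements of $\g$ and $\el$ for the form $B$. Let $e^\rho$ be the character $l\mapsto|\det\Ad(l)|_{\en}|^{1/2}$ of $L$, and let $H_\rho\in\el$ be $B$-dual to its differential $\rho$.

For a smooth representation $Y$ of $L$, let $J(Y)$ be the space of smooth maps $f:G\to Y$ such that
\[
f(gln)=e^{-\rho-i\chi}(l)\;l^{-1}\!\cdot f(g)\qquad(g\in G,\ l\in L,\ n\in N),
\]
with $G$ acting by left translation. The Hilbert space $\Hi$ of $I(\chi,\sigma)$ is the completion of $V=J(\Hi_\sigma^\infty)$ for the norm $\|f\|^2=\int_K\|f(k)\|^2dk$, and $V$ is its space of smooth vectors \cite{Poulsen}.

We first recall how $\Omega$ acts on $J(Y)$. Take a basis $(X_j)$ of $\en$ and the dual basis $(\bar X_j)$ of the transposed subalgebra. Then $\sum_j[X_j,\bar X_j]=2H_\rho$, so
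\[
\Omega=\Omega_L-2H_\rho+2\sum\nolimits_jX_j\bar X_j .
\]
We have $(Xf)(1)=0$ for $X\in\en$, and $(Zf)(1)=\bigl(Z+B(H_\rho+iH_\chi,Z)\bigr)\cdot f(1)$ for $Z\in\el$. Substituting, and using the fact that $\Omega$ commutes with $G$, we get
\begin{equation}\label{casimir}
(\Omega f)(g)=(\Omega_L+2iH_\chi-c)\cdot f(g),\qquad c=B(H_\chi,H_\chi)+B(H_\rho,H_\rho)\in\R .
\end{equation}

\begin{lemma}\label{kostant}
The element $H_\chi$ acts by zero on $\Hi_\sigma^\infty$. There is a nonzero polynomial $q$, all of whose roots are real, such that $q(\Omega_L)$ vanishes on $F\otimes\Hi_\sigma^\infty$.
\end{lemma}

\begin{proof}
Let $\lambda\in\h_\C^\star$ be the parameter of $\sigma$, with $\h\subset\el$. The element $H_\chi\in\h_\R$ is central in $\el$, so it acts by the scalar $\lambda(H_\chi)$. This scalar is real by hypothesis and purely imaginary by unitarity, hence zero.

Let $\rho_L$ be a half-sum of positive roots of $\el_\C$, and put
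\[
q(z)=\prod_{\gamma\text{ weight of }F}\bigl(z-B(\lambda+\gamma,\lambda+\gamma)+B(\rho_L,\rho_L)\bigr).
\]
Its roots are real. Kostant's theorem \cite{Kostant} says that, for any $\lambda$ and any $\el_\C$-module $Y$ with infinitesimal character $\lambda$, the operator $q(\Omega_L)$ vanishes on $F\otimes Y$. Here is the reason. The coefficients of $q$ are Weyl-invariant polynomials in $\lambda$, so they come from the centre of $U(\el_\C)$. The claim therefore amounts to the vanishing of a single element of $\mathrm{End}(F)\otimes U(\el_\C)$. Irreducible finite-dimensional modules separate the points of $U(\el_\C)$, so we may assume that $Y$ is one of them. In that case $F\otimes Y$ is a direct sum of irreducible modules with parameters of the form $\lambda+\gamma$, and the claim is clear.
\end{proof}

For $t\in\R$, let $F_t$ be the $t$-eigenspace of $H_\chi$ in $F$. Put $F_{\ge t}=\bigoplus_{s\ge t}F_s$, and define $F_{>t}$ in the same way. The group $L$ preserves $F_t$, while $\en$ maps $F_t$ into $F_{>t}$. So $P$ preserves $F_{\ge t}$, and $N$ acts trivially on $F_{\ge t}/F_{>t}\simeq F_t$. View the elements of the $G$-module $F\otimes V$ as functions $G\to F\otimes\Hi_\sigma^\infty$, and set
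\[
E_t=\{\varphi\in F\otimes V\ :\ \varphi(g)\in (gF_{\ge t})\otimes\Hi_\sigma^\infty\text{ for all }g\in G\}.
\]
The next lemma describes $E_t$ without reference to functions on $G$.

\begin{lemma}\label{filtration}
The space $F\otimes V$ is the direct sum of finitely many generalized eigenspaces of $\Omega$. The subspace $E_t$ is the sum of those whose eigenvalue $z$ satisfies $\operatorname{Im}z\ge2t$.
\end{lemma}

\begin{proof}
Put $\tilde\varphi(g)=(g^{-1}\otimes1)\varphi(g)$. The map $\varphi\mapsto\tilde\varphi$ turns the diagonal action of $G$ into left translation, and $E_s$ consists of the $\varphi$ for which $\tilde\varphi$ has values in $F_{\ge s}\otimes\Hi_\sigma^\infty$. Thus the $E_s$ form a finite decreasing filtration of $F\otimes V$ by $G$-submodules. Reducing $\tilde\varphi$ modulo $F_{>s}$ gives a $G$-map
\[
E_s\longrightarrow J(F_s\otimes\Hi_\sigma^\infty),
\]
whose kernel is the next step $E_{>s}$ of the filtration.

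On $F_s\otimes\Hi_\sigma^\infty$, the element $H_\chi$ acts by $s$ and $q(\Omega_L)$ acts by zero. By \eqref{casimir}, the polynomial $q_s(z)=q(z-2is+c)$ therefore satisfies $q_s(\Omega)E_s\subset E_{>s}$. All its roots lie on the line $\operatorname{Im}z=2s$. Let $s$ run over the eigenvalues of $H_\chi$. Then $\prod_{s\ge t}q_s(\Omega)$ annihilates $E_t$, and $\prod_{s<t}q_s(\Omega)$ annihilates $(F\otimes V)/E_t$. The first polynomial has its roots in $\operatorname{Im}z\ge2t$ and the second in $\operatorname{Im}z<2t$, which proves the lemma.
\end{proof}

\subsection{Intertwining operators}\label{sec:intertwiners}

\begin{proposition}\label{hom}
Let $\sigma$ and $\sigma'$ be irreducible unitary representations of $L_\chi$ and $L_{\chi'}$ with real infinitesimal character. Let $T$ be a bounded intertwining operator from $I(\chi,\sigma)$ to $I(\chi',\sigma')$.
\begin{enumerate}[(i)]
\item If $\chi'\notin K\chi$, then $T=0$.
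\item If $\chi'=\chi$, there is a bounded intertwining operator $S$ from $\sigma$ to $\sigma'$ such that $(Tf)(g)=Sf(g)$ for all $f\in V$ and $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use primes for the objects attached to $(\chi',\sigma')$.

\emph{Step 1: $T$ commutes with multiplication operators.}
Realize $\Hi$ as a space of functions on $K$. Let $D$ be the bounded self-adjoint operator on $F\otimes\Hi$ given by
\[
(D\varphi)(k)=(kH_\chi k^{-1}\otimes1)\,\varphi(k).
\]
Its spectral projection $\Pi_t$ for the interval $[t,\infty)$ multiplies $\varphi(k)$ by the orthogonal projection of $F$ onto $kF_{\ge t}$. That projection is a smooth function on $K/K_\chi=G/P$, so $\Pi_t(F\otimes V)=E_t$. Hence the range of $\Pi_t$ is the closure of $E_t$.

The operator $\tilde T=1\otimes T$ maps $F\otimes V$ into $F\otimes V'$ and commutes with $\Omega$. By Lemma \ref{filtration} it maps $E_t$ into $E'_t$, so $\tilde T\Pi_t=\Pi'_t\tilde T\Pi_t$. Both representations of $G$ are unitary, so $T^*$ is also an intertwining operator, and likewise $\tilde T^*\Pi'_t=\Pi_t\tilde T^*\Pi'_t$. Taking the adjoint of the second identity gives
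\[
\Pi'_t\tilde T=\Pi'_t\tilde T\Pi_t=\tilde T\Pi_t\qquad\text{for all }t\in\R .
\]
Therefore $\tilde TD=D'\tilde T$.

For a continuous function $u$ on $\pe^\star$, let $m(u)$ and $m'(u)$ be multiplication by $k\mapsto u(k\chi)$ on $\Hi$ and by $k\mapsto u(k\chi')$ on $\Hi'$. Read entry by entry, the matrix identity $\tilde TD=D'\tilde T$ says that
\begin{equation}\label{mult}
T\,m(u)=m'(u)\,T
\end{equation}
for all linear $u$. By the Weierstrass theorem, applied on the compact set $K\chi\cup K\chi'$, it holds for all continuous $u$.

\emph{Step 2: Mackey's argument.}
If the orbits $K\chi$ and $K\chi'$ are distinct, choose $u$ equal to $1$ on the first and to $0$ on the second. Then \eqref{mult} gives $T=0$.

Suppose that $\chi'=\chi$. For $f\in V$ and any continuous $u$, \eqref{mult} gives
\[
\int_K|u(k\chi)|^2\,\|(Tf)(k)\|^2\,dk\ \le\ \|T\|^2\int_K|u(k\chi)|^2\,\|f(k)\|^2\,dk .
\]
Both $\|f(k)\|$ and $\|(Tf)(k)\|$ are continuous functions on $K/K_\chi\simeq K\chi$. Concentrating $u$ near $\chi$, we obtain $\|(Tf)(1)\|\le\|T\|\,\|f(1)\|$. For $l\in L$ we have
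\[
(l\cdot f)(1)=e^{\rho+i\chi}(l)\,\sigma(l)f(1),
\]
and similarly in $V'$. So the values $f(1)$ form a nonzero $L$-stable subspace of $\Hi_\sigma$, which is dense. The rule $f(1)\mapsto(Tf)(1)$ thus defines a bounded operator $S$, and the same formula shows that $S$ intertwines $\sigma$ with $\sigma'$. Replacing $f$ by $g^{-1}\cdot f$ gives $(Tf)(g)=Sf(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

(a) Temperedness follows from (F1). By Proposition \ref{hom}(ii) and Schur's lemma, every self-intertwining operator of $\mathbf M(\chi,\mu)$ is a scalar. So $\mathbf M(\chi,\mu)$ is irreducible.

\smallskip
(b) Conjugation by an element of $K$ transports all the data of the construction, so equivalent parameters give equivalent representations. Conversely, suppose that $\mathbf M(\chi,\mu)\simeq\mathbf M(\chi',\mu')$. By Proposition \ref{hom}(i) we have $\chi'\in K\chi$, so after conjugating we may assume that $\chi'=\chi$. Proposition \ref{hom}(ii) then gives $\mathbf V_{L_\chi}(\mu)\simeq\mathbf V_{L_\chi}(\mu')$, whence $\mu\simeq\mu'$.

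\smallskip
(c) Let $\pi$ be irreducible and tempered, and embed it in $\Ind_Q^G(\omega\otimes e^{i\nu})$ as in (F3). Let $\chi\in\pe^\star$ be the extension of $\nu$ for which $H_\chi\in\mathfrak a_Q$. Then $M_QA_Q\subset L_\chi$, and $e^{i\chi}$ restricts to $1\otimes e^{i\nu}$ on $M_QA_Q$. The groups $R=Q\cap L_\chi$ and $RN_\chi$ are parabolic in $L_\chi$ and in $G$ respectively, both with Levi factor $M_QA_Q$. (If $Q=P_\zeta$, then $RN_\chi=P_{\chi+\varepsilon\zeta}$ for small $\varepsilon>0$.) By (F1),
\[
\Ind_Q^G(\omega\otimes e^{i\nu})\simeq\Ind_{RN_\chi}^G(\omega\otimes e^{i\nu})
\simeq\Ind_{P_\chi}^G\bigl(\Ind_R^{L_\chi}(\omega\otimes1)\otimes e^{i\chi}\bigr).
\]
The representation $\Ind_R^{L_\chi}(\omega\otimes1)$ is a finite direct sum of members of $\widehat{L_\chi}{}^{\mathrm{RIC}}$, by the definition of that set. Write them as $\mathbf V_{L_\chi}(\mu_j)$. Then $\pi$ embeds in $\bigoplus_j\mathbf M(\chi,\mu_j)$. The summands are irreducible by (a), so $\pi$ is equivalent to one of them.\qed

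\section{The inverse of the bijection}\label{sec:inverse}

The proof shows how to make $G_0$ act on the Hilbert space of an irreducible tempered representation $\pi$ without knowing its parameter. Let $\Pi_t$ be the orthogonal projection of $F\otimes\Hi_\pi$ onto the closed span of the generalized eigenvectors of $\Omega$ in $F\otimes\Hi_\pi^\infty$ whose eigenvalue has imaginary part at least $2t$.

\begin{proposition}
There is a bounded self-adjoint operator $D=(D_{ab})_{1\le a,b\le d}$ on $F\otimes\Hi_\pi$ whose spectral projection for $[t,\infty)$ is $\Pi_t$, for every $t$. The formula
\[
\pi^\flat(k,v)=\exp\Bigl(i\sum\nolimits_{a,b}v_{ab}D_{ba}\Bigr)\,\pi(k)\qquad(k\in K,\ v\in\pe)
\]
defines a unitary representation of $G_0$ on $\Hi_\pi$. If $\pi\simeq\mathbf M(\chi,\mu)$, then $\pi^\flat\simeq\mathbf M_0\bigl(\chi,\mathbf V_{L_\chi}(\mu)|_{K_\chi}\bigr)$.
\end{proposition}

\begin{proof}
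The construction respects unitary equivalence, so by Theorem \ref{main} we may take $\pi=\mathbf M(\chi,\mu)$. By Lemma \ref{filtration}, the projections $\Pi_t$ and the operator $D$ are those in the proof of Proposition \ref{hom}. Hence $\sum v_{ab}D_{ba}$ is multiplication by $k\mapsto\langle k\chi,v\rangle$.
\end{proof}

The irreducible summands of $\pi^\flat$ are thus the $\mathbf M_0(\chi,\mu')$, where $\mu'$ runs over the $K_\chi$-types of $\mathbf V_{L_\chi}(\mu)$. The one for which $\mu'$ has least norm is the partner of $\pi$ under the Mackey--Higson bijection. This may be compared with the work of Clare, Higson and Rom\'an \cite{CHR}, who make $G_0$ act on $\Hi_\pi$ through an embedding $C^*(G_0)\to C^*_r(G)$ constructed with the theory of $R$-groups.

\end{document}
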